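\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbf X}
\newcommand{\e}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\SL}{\mathrm{SL}}

\title{Danzer's problem for homothetic grains\\ and visibility beyond the Boolean model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Danzer's problem asks for a set of germs of finite density such that the translates of any convex body of volume one by these germs cover $\R^d$. Such a set would be a forest without the logarithmic factor that appears in the visibility of the Boolean model. We show that the answer is positive, in every dimension, if the germs carry homothety ratios of finite mean volume. The ratios can be taken equal to one except on grains of arbitrarily small mean volume $\eta$. For all volume-preserving linear images of a given symmetric body, a density $O(d^3\log d+d^2\log(1/\eta))$ suffices. In contrast, Poisson germs of any intensity cannot be completed in this way for any $\eta<1$. Danzer's problem itself, the case $\eta=0$, is not settled here.
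\end{abstract}

\section{Presentation of the model and results}

P\'olya \cite{polya} asked how far one can see in a forest, and considered both a regular and a random plantation. For the random one, place balls of radius $\e$ at the points of a unit Poisson process in $\R^d$, $d\ge2$. The mean visibility in a given direction is
$$\ell_\e=(\omega_{d-1}\e^{d-1})^{-1},$$
where $\omega_k$ is the volume of the unit ball $B_k$ of $\R^k$. Calka, Michel and Porret-Blanc \cite[Theorem 5.1]{CMP} proved that the visibility in the best direction is asymptotic to $d(d-1)\,\ell_\e\log(1/\e)$, with Gumbel fluctuations. Mu and Sapozhnikov have since obtained sharp tail bounds in all dimensions \cite{MS1} and studied the maximal visibility inside a large ball \cite{MS2}.

Can a better arrangement of the trees remove the logarithm, for all $\e$ at once? This is the main open problem on dense forests \cite{adiceam,SW}. In the plane it is equivalent to a question posed by Danzer in 1965: does some set $\X$ of finite density meet every convex body of volume one? By John's theorem one may restrict attention to symmetric bodies. The question then becomes one of coverage:
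\begin{equation}\label{danzer}
\X+K=\R^d\quad\text{for every }K\in\mathcal K,
\end{equation}
where $\mathcal K$ is the class of origin-symmetric convex bodies of volume one.

A negative answer is conjectured; see the survey \cite{adiceam}. Finite unions of grids fail \cite{BW}, as do cut-and-project sets \cite{SW} and sets with boundedly many points in each convex body of volume one \cite{SSW}. On the positive side, finite density suffices for boxes parallel to the axes \cite{SS}. For all bodies, the best published constructions we know have $O(T^d\log T)$ points in the ball of radius $T$. They are due to Bambah and Woods \cite{BW} for $d=2$ and to Solomon and Weiss \cite{SW} in general.

We keep both the finite density and the full class of shapes. Instead, as is usual for germ-grain models, we let the grains have different sizes.

\begin{definition}
A \emph{system} is a set $\Phi\subset\R^d\times(0,\infty)$ of pairs $(x,\rho)$, with finitely many \emph{germs} $x$ in each bounded set; $\rho$ is the \emph{ratio} of $x$. Its occupied phase for the shape $K$ is
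$$\mathfrak O(\Phi,K)=\bigcup_{(x,\rho)\in\Phi}(x+\rho K).$$
The \emph{mean volume} of a stationary random system is
$$v(\Phi)=\E\sum_{(x,\rho)\in\Phi,\ x\in[0,1)^d}\rho^d .$$
A random system or point process is \emph{affine-invariant} if its law is preserved by all maps $x\mapsto gx+a$ with $g\in\SL_d(\R)$, the ratios being left unchanged.
\end{definition}

For $K\in\mathcal K$, the mean volume is the expected number of grains containing a given point. A Boolean model with $v(\Phi)<\infty$ does not cover space even for one shape \cite{hall}. Our first result is the homothetic version of \eqref{danzer}.

\begin{theorem}\label{homothets}
There is an affine-invariant system $\Phi$ with $v(\Phi)=2^d/\zeta(d+1)$ such that, almost surely,
\begin{equation}\label{universal}
\mathfrak O(\Phi,K)=\R^d\quad\text{for every }K\in\mathcal K .
\end{equation}
The proportion of germs with ratio larger than $t\ge1$ is $t^{-(d+1)}$. There is also an explicit deterministic system satisfying \eqref{universal}, with ratios at least one and $\sum_{|x|\le T}\rho^d=O(T^d)$.
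\end{theorem}

Our main theorem says that nearly all of the covering can be done by translates, at a density polynomial in the dimension.

\begin{theorem}\label{main}
Let $K\in\mathcal K$, $\eta\in(0,1)$ and $n=d+1$. There is an affine-invariant pair $(\X,\Phi)$ with the following properties.
\begin{enumerate}
\item[(i)] $\X$ is a point process of intensity at most $21n^2\bigl(4n\log n+\log(1/\eta)\bigr)$.
\item[(ii)] $\Phi$ is a system with ratios at least one and $v(\Phi)\le\eta$.
\item[(iii)] Almost surely, for every $g\in\SL_d(\R)$,
$$(\X+gK)\cup\mathfrak O(\Phi,gK)=\R^d .$$
\end{enumerate}
If the bounds in (i) and (ii) are multiplied by $d^{d/2}$, a single pair works for all bodies of $\mathcal K$ simultaneously.
\end{theorem}

For one fixed $g$, Rogers' theorem \cite{rogers} gives a covering of density $O(d\log d)$. Theorem \ref{main} handles the whole noncompact family of shapes $gK$ with the same germs. It also contains the bound $T^d\log T$, which is the case $\eta\approx T^{-d}$ (Remark \ref{nets}).

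To return to visibility, let $C(u,\e)\in\mathcal K$ be the cylinder with axis $\R u$, radius $\e$ and length $\ell_\e$. These cylinders are images of one another under $\SL_d(\R)$. Applying (iii) at the midpoint of a line of sight gives the following.

\begin{corollary}\label{sight}
There is a pair $(\X,\Phi)$ satisfying (i) and (ii) for which, almost surely, the following holds for every $\e>0$ and every segment $\sigma$ of length $\ell_\e$. Either $\sigma$ passes within $\e$ of $\X$, or, for some $(x,\rho)\in\Phi$, the segment $\sigma$ dilated by $\rho$ about its midpoint passes within $\rho\e$ of $x$.
\end{corollary}

So in this forest every long line of sight, at every scale, points towards one fixed and arbitrarily sparse set. The Boolean model is at the opposite extreme. There the correcting system needs mean volume at least one, which is the trivial bound for covering space without $\X$.

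\begin{theorem}\label{poisson}
Let $(\X,\Phi)$ be a stationary pair, with any dependence, where $\X$ is a Poisson process of finite intensity. Suppose that for each cylinder $C=C(u,\e)$ we have $(\X+C)\cup\mathfrak O(\Phi,C)=\R^d$ almost surely. Then $v(\Phi)\ge1$.

In particular, a stationary system of finite mean volume with Poisson germs cannot satisfy \eqref{universal} almost surely, however its ratios depend on the germs.
\end{theorem}

We do not decide \eqref{danzer}, and we do not improve the bound $T^d\log T$ for equal grains. Our results do restrict how the conjecture could be proved. An argument for it must break down once an arbitrarily small proportion of the grains is enlarged, by ratios having all moments of order less than $d+1$.

The tools are classical. Theorem \ref{homothets} is Minkowski's proof of Dirichlet's approximation theorem, read as a statement on coverings. Its germs are the central projection of a random lattice, a process which occurs in Marklof's work on multidimensional Farey fractions \cite{marklof}. For Theorem \ref{main} we use large grains only near the cusp of the space of lattices. The remaining compact part reduces to a finite hitting problem, which we solve by random choice as in \cite{rogers,HW}.

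Section 2 sets up the link between coverage and lattices and proves Theorem \ref{homothets}. Sections 3 and 4 prove Theorems \ref{main} and \ref{poisson}. A lemma on reduced bases is postponed to the appendix.

\section{Coverage of space and projected lattices}

Throughout, $n=d+1$, and vectors of $\R^n$ are written $(y,q)$ with $y\in\R^d$ and $q\in\R$. Let $\Lambda$ be a random lattice of covolume one in $\R^n$, distributed according to the $\SL_n(\R)$-invariant probability measure. Siegel's formula \cite{siegel} states that, for measurable $f\ge0$,
\begin{equation}\label{siegel}
\E\sum_{w\in\Lambda\setminus\{0\}}f(w)=\int f,
\qquad
\E\sum_{w\in\Lambda\text{ primitive}}f(w)=\frac1{\zeta(n)}\int f .
\end{equation}
In particular, almost surely no nonzero vector of $\Lambda$ has $q=0$.

For $Q>0$ and any lattice $L$, put
$$\Phi_Q(L)=\bigl\{(y/q,\;Q/q):\ (y,q)\in L\text{ primitive},\ 0<q\le Q\bigr\}.$$
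All its ratios are at least one.

\begin{lemma}\label{link}
Suppose that no nonzero vector of $L$ has $q=0$. Let $K\in\mathcal K$ and $z\in\R^d$. If $L$ has a nonzero vector in the symmetric convex body
$$S=\{(y,q):\ |q|\le Q,\ y-qz\in QK\},$$
then $z\in\mathfrak O(\Phi_Q(L),K)$.
\end{lemma}

\begin{proof}
After division by a nonzero integer, the vector is primitive, has $q>0$, and still lies in $S$. Then $z\in y/q+(Q/q)K$, since $K=-K$.
\end{proof}

\begin{lemma}\label{intensity}
The system $\Phi_Q(\Lambda)$ is affine-invariant, with intensity measure
$$\frac{Q^n}{\zeta(n)}\,\mathbf 1_{\rho\ge1}\,\rho^{-d-2}\,dx\,d\rho .$$
In particular $v(\Phi_Q(\Lambda))=Q^n/\zeta(n)$.
\end{lemma}

\begin{proof}
The map $(y,q)\mapsto(gy+qa,q)$ belongs to $\SL_n(\R)$. It fixes $q$ and sends $x=y/q$ to $gx+a$, which gives the invariance. For the intensity, use \eqref{siegel} and $dy\,dq=q^d\,dx\,dq=Q^n\rho^{-d-2}\,dx\,d\rho$.
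\end{proof}

\begin{proof}[Proof of Theorem \ref{homothets}]
Take $Q^n=2^d$. For every $K\in\mathcal K$ and every $z$, the body $S$ is compact and has volume $2Q^n=2^n$. By Minkowski's first theorem it contains a nonzero vector of every lattice of covolume one. The two lemmas now give all the assertions for $\Phi=\Phi_Q(\Lambda)$.

For the explicit system, let $\theta=2^{1/n}$ and
$$L_0=\{(y,\;k+y_1\theta+\dots+y_d\theta^d):\ y\in\Z^d,\ k\in\Z\}.$$
This lattice has covolume one. Its nonzero vectors have $q\ne0$, because $\theta$ has degree $n$. Hence $\Phi_Q(L_0)$ satisfies \eqref{universal}.

It remains to count the germs; constants may depend on $d$. For a nonzero $(y,q)\in L_0$ with $|q|\le Q$, the number $q$ is a nonzero algebraic integer whose $d$ other conjugates are $O(1+|y|)$. Its norm is at least one in absolute value, so
\begin{equation}\label{liouville}
|q|\ge c(1+|y|)^{-d}.
\end{equation}
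Let $T\ge1$ and $0<s\le Q$, and consider the vectors with $0<q\le s$ and $|y|\le Ts$. If $Ts<1$ there are none, since $y=0$ would force $s\ge q\ge1$. If $Ts\ge1$, apply \eqref{liouville} to these vectors and to their differences. Their last coordinates are at distance at least $c'(Ts)^{-d}$ from $0$ and from one another, so there are $O(T^ds^{d+1})$ of them. The germs with $|x|\le T$ and $s/2<q\le s$ therefore contribute $O(T^ds)$ to $\sum\rho^d$. Summing over $s=2^{-j}Q$, $j\ge0$, completes the proof.
\end{proof}

\section{Covering with almost only translates}

Fix $K\in\mathcal K$ and $\eta\in(0,1)$. Theorem \ref{main} is unchanged when $K$ is replaced by an image under $\SL_d(\R)$. By John's theorem we may assume $rB_d\subset K\subset\sqrt d\,rB_d$ for some $r$. Since $(2/\sqrt d)^d\le\omega_d\le2^d$, comparing volumes gives $1/(2\sqrt d)\le r\le\sqrt d/2$. Thus
\begin{equation}\label{john}
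n^{-1}B_d\subset K\subset nB_d .
\end{equation}
We use the parameters
$$Q=\eta^{1/n},\qquad s=\frac Qn,\qquad D=n^{3n}s^{-n}=\frac{n^{4n}}\eta,\qquad p=D^2,\qquad N=\lceil D^4\rceil,$$
and the convex set
$$\Xi=\{(y,q):\ 0<q\le1,\ y\in qK\},$$
which has volume $1/n$ and lies in $2nB_n$.

Call a lattice of covolume one \emph{thick} if it has no nonzero vector of length at most $s$. Lattices which are not thick will be handled by Lemma \ref{link}. For thick lattices we need the following lemma, proved in the appendix. Matrix norms are operator norms.

\begin{lemma}\label{basis}
Every thick lattice is of the form $A\Z^n$ with $A$ in
$$\mathcal A=\{A:\ |\det A|=1,\ \|A\|\le D,\ \|A^{-1}\|\le D\}.$$
\end{lemma}

\subsection{One set of residues for all thick lattices}

The dilate $p\Xi$ contains about $p^n/n$ points of any thick lattice. We now thin these points by a congruence condition, in such a way that one always survives. An \emph{affine bijection} between abelian groups means an isomorphism followed by a translation.

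\begin{proposition}\label{residues}
There is a set $\Omega\subset(\Z/N\Z)^n$ with
\begin{equation}\label{size}
\frac{|\Omega|}{N^n}\cdot\frac{p^n}{n}\le21n^2\log D
\end{equation}
and the following property. For every thick lattice $L$ and every affine bijection $\varphi:L/NL\to(\Z/N\Z)^n$, some $w\in L\cap p\Xi$ satisfies $\varphi(w)\in\Omega$.
\end{proposition}

\begin{proof}
\emph{Step 1: two smaller copies of $\Xi$.} Let $o=(0,1/2)$. By \eqref{john}, the ball $o+(4n)^{-1}B_n$ lies in $\Xi$. Put $\delta=(4n)^{-2}$ and
$$\Xi_j=\Bigl(1-\frac j{4n}\Bigr)\Xi+\frac j{4n}\,o,\qquad j=0,1,2 .$$
Convexity gives
\begin{equation}\label{margin}
\Xi_{j+1}+\delta B_n\subset\Xi_j\quad(j=0,1),
\end{equation}
and $\Leb(\Xi_2)=(1-\frac1{2n})^n/n\ge1/(2n)$.

\emph{Step 2: finitely many bases.} Let $\mathcal A'$ be a maximal $\delta/(2nD)$-separated subset of $\mathcal A$. Comparing volumes in the space of matrices, we get
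$$|\mathcal A'|\le(1+64n^3D^2)^{n^2}\le D^{3n^2}.$$
For $A'\in\mathcal A'$ let
$$U(A')=\{u\in\Z^n:\ A'u\in p\Xi_1\}.$$
Each $u\in U(A')$ satisfies $|u|\le2nDp<N/2$. Hence reduction modulo $N$ is injective on $U(A')$. The same bound on $|u|$, together with \eqref{margin}, shows that
\begin{equation}\label{stable}
\|A-A'\|\le\frac{\delta}{2nD}\quad\Longrightarrow\quad A\,U(A')\subset p\Xi .
\end{equation}

The cells $A'(u+[0,1)^n)$, $u\in\Z^n$, have volume one and tile $\R^n$. Each lies within distance $\sqrt n\,D\le\delta p$ of its corner $A'u$. By \eqref{margin}, a cell meeting $p\Xi_2$ has its corner in $p\Xi_1$. Therefore
\begin{equation}\label{many}
|U(A')|\ge\frac{p^n}{2n}.
\end{equation}

\emph{Step 3: random choice.} Let $\mathcal U$ be the family of the sets $\psi(U(A')\bmod N)$, where $A'\in\mathcal A'$ and $\psi$ is an affine bijection of $(\Z/N\Z)^n$. There are at most $N^{n^2+n}$ maps $\psi$, and $N\le D^5$. Since $n\ge3$, this gives $\log|\mathcal U|\le10n^2\log D$. Draw
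$$k=\bigl\lceil 2nN^np^{-n}(\log|\mathcal U|+1)\bigr\rceil$$
independent uniform residues. By \eqref{many}, they miss a given member of $\mathcal U$ with probability at most $1/(e|\mathcal U|)$. So some set $\Omega$ of at most $k$ residues meets every member of $\mathcal U$. The left side of \eqref{size} is then at most $2(\log|\mathcal U|+2)\le21n^2\log D$.

Finally, let $L$ and $\varphi$ be given. Write $L=A\Z^n$ with $A\in\mathcal A$, and pick $A'\in\mathcal A'$ within $\delta/(2nD)$ of $A$. The map $\psi(u)=\varphi(Au)$ is an affine bijection of $(\Z/N\Z)^n$, so $\varphi(Au)\in\Omega$ for some $u\in U(A')$. By \eqref{stable}, the vector $w=Au$ lies in $p\Xi$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Given the random lattice $\Lambda$, choose $\varphi$ uniformly among the affine bijections from $\Lambda/N\Lambda$ to $(\Z/N\Z)^n$. Define
$$\X=\{y/q:\ (y,q)\in\Lambda,\ 0<q\le p,\ \varphi(y,q)\in\Omega\},\qquad\Phi=\Phi_Q(\Lambda).$$
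For $h\in\SL_n(\R)$, the pair $(h\Lambda,\varphi\circ h^{-1})$ has the same law as $(\Lambda,\varphi)$. As in Lemma \ref{intensity}, it follows that $(\X,\Phi)$ is affine-invariant. That lemma also gives $v(\Phi)=\eta/\zeta(n)$, which proves (ii).

Given $\Lambda$, each lattice vector is sent into $\Omega$ with probability $|\Omega|/N^n$. By \eqref{siegel}, the intensity of $\X$ is at most
$$\frac{|\Omega|}{N^n}\int_0^pq^d\,dq=\frac{|\Omega|}{N^n}\cdot\frac{p^n}n .$$
So (i) follows from \eqref{size} and the value of $D$.

For (iii), we work on the almost sure event that no nonzero vector of $\Lambda$ has $q=0$. Let $z\in\R^d$ and $g\in\SL_d(\R)$ be arbitrary, and define $h\in\SL_n(\R)$ by
$$h(y,q)=\bigl(g^{-1}(y-qz),\,q\bigr).$$

Suppose first that $h\Lambda$ is not thick. Then some nonzero $(y,q)\in\Lambda$ has $|q|\le s\le Q$ and $g^{-1}(y-qz)\in sB_d$. By \eqref{john}, $sB_d\subset QK$. Lemma \ref{link}, applied to $gK$, gives $z\in\mathfrak O(\Phi,gK)$.

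Suppose next that $h\Lambda$ is thick. Apply Proposition \ref{residues} to $h\Lambda$ and $\varphi\circ h^{-1}$. We obtain $(y,q)\in\Lambda$ with $\varphi(y,q)\in\Omega$, $0<q\le p$ and $g^{-1}(y-qz)\in qK$. Then $x=y/q$ belongs to $\X$, and $z\in x+gK$. This proves (iii).

For the last assertion, take for $K$ the ball of volume one, and multiply all germs of $\X$ and $\Phi$ by $d^{-1/2}$. The intensity and the mean volume are multiplied by $d^{d/2}$. The new pair covers space for every centred ellipsoid of volume $d^{-d/2}$. By John's theorem, every body of $\mathcal K$ contains such an ellipsoid.\qed

\begin{remark}\label{nets}
Take for $K$ the ball of volume one, and let $T\ge1$ and $\eta=(4T)^{-d}/4$. Suppose that an ellipsoid $z+gK$ lies in $TB_d$ and that $z\in x+\rho gK$ with $(x,\rho)\in\Phi$. Then $|x|\le2\rho T$. The expected number of pairs in $\Phi$ satisfying this inequality is $\omega_d(2T)^dv(\Phi)\le1/4$. So with positive probability there is no such pair, and $|\X\cap TB_d|$ is at most twice its mean. This gives $O_d(T^d\log 2T)$ points meeting every ellipsoid of volume one in $TB_d$, which is the finite form of the bound in \cite{SW}.
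\end{remark}

\section{Small obstacles: the Boolean model cannot be completed}

Let $\X$ be a Poisson process of intensity $\lambda$. For $k\ge1$ and $1\le j\le k$, set
$$u_{k,j}=\Bigl(\cos\frac jk,\sin\frac jk,0,\dots,0\Bigr),\qquad C_{k,j}=C(u_{k,j},1/k),$$
and let $W_{k,j}=\R^d\setminus(\X+C_{k,j})$ be the vacant set, which has volume fraction $e^{-\lambda}$. Averaged over $j$, the vacant volume that a germ $x$ with ratio $r$ can cover is
$$M_k(x,r)=\frac1k\sum_{j=1}^k\Leb\bigl(W_{k,j}\cap(x+rC_{k,j})\bigr)\le r^d .$$
The next lemma shows that no choice of $x$ does better than a blind one.

\begin{lemma}\label{uniform}
Almost surely, for every $r>0$,
$$\limsup_{k\to\infty}\ \sup_{x\in[0,1]^d}M_k(x,r)\le e^{-\lambda}r^d .$$
\end{lemma}

\begin{proof}
Fix $x$, $r$ and $\kappa>0$, and put $R=4(r+1)$. The $j$th term of the sum depends only on the points of $\X$ in $x+(r+1)C_{k,j}$. These cylinders have radius $(r+1)/k$, and their axes meet at $x$ at angles at least $1/k$. They are therefore pairwise disjoint outside $x+RB_d$.

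Delete the points of $\X$ in that ball. The $k$ terms can only increase. They become independent, and they still take values in $[0,r^d]$. Any translate of $C_{k,j}$ meets the ball in volume at most $2R\omega_{d-1}k^{1-d}$, so each term now has mean at most
$$r^d\exp\bigl(-\lambda(1-2R\omega_{d-1}k^{1-d})\bigr).$$
Hoeffding's inequality gives, for large $k$ and uniformly in $x$,
$$\mathbb P\bigl(M_k(x,r)>(e^{-\lambda}+2\kappa)r^d\bigr)\le e^{-2\kappa^2k}.$$

The grid $G_k=k^{-2}\Z^d\cap[0,1]^d$ has polynomial size. By the Borel--Cantelli lemma, the claimed bound holds almost surely for all rational $r$ when the supremum is restricted to $G_k$. For large $k$ we have $k^{-1}B_d\subset C_{k,j}$. Hence, if $x'$ is a point of $G_k$ nearest to $x$, then $M_k(x,r)\le M_k(x',r+\sqrt d/k)$. Since $M_k$ is increasing in $r$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
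We may assume $v(\Phi)<\infty$. Write $I=[0,1)^d$. The grains of $\Phi$ cover $W_{k,j}$, so
\begin{align*}
e^{-\lambda}=\E\Leb(W_{k,j}\cap I)
&\le\E\sum_{(x,\rho)\in\Phi}\Leb\bigl(W_{k,j}\cap I\cap(x+\rho C_{k,j})\bigr)\\
&=\E\sum_{(x,\rho)\in\Phi,\ x\in I}\Leb\bigl(W_{k,j}\cap(x+\rho C_{k,j})\bigr).
\end{align*}
For the last equality, split the sum according to the integer translate of $I$ containing $x$, and use the stationarity of the pair. Averaging over $j$ gives
$$e^{-\lambda}\le\E\sum_{(x,\rho)\in\Phi,\ x\in I}M_k(x,\rho).$$
Each summand is at most $\rho^d$. Let $k\to\infty$ and apply the reverse Fatou lemma with Lemma \ref{uniform}. We obtain $e^{-\lambda}\le e^{-\lambda}v(\Phi)$, as required.

For the second assertion, let $\Psi$ be a stationary system with Poisson germs $\X$ and $v(\Psi)<\infty$. For $t>0$ put
$$\Phi^t=\{(x/t,\rho/t):\ (x,\rho)\in\Psi,\ \rho>t\}.$$
Dividing germs and ratios by the same factor preserves mean volume, so $v(\Phi^t)\to0$ as $t\to\infty$. If $\Psi$ satisfied \eqref{universal} almost surely, then $(\X/t,\Phi^t)$ would satisfy the hypothesis of the first assertion. This is impossible for large $t$.
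\end{proof}

\section*{Appendix: proof of Lemma \ref{basis}}

Let $\lambda_1,\dots,\lambda_n$ be the Euclidean successive minima of the lattice. Minkowski's second theorem gives $\prod_i\lambda_i\le2^n/\omega_n\le n^{n/2}$. There is a basis $b_1,\dots,b_n$ with $|b_i|\le\max(1,i/2)\lambda_i$ \cite[Chapter V, Lemma 8]{cassels}. Hence $\prod_i|b_i|\le n^{3n/2}$.

Let $A$ have columns $b_i$, so that $|\det A|=1$. Each column is longer than $s$, so each has length at most $n^{3n/2}s^{-d}$. By Cramer's rule and Hadamard's inequality, the $i$th row of $A^{-1}$ has length at most $\prod_{j\ne i}|b_j|\le n^{3n/2}s^{-1}$. Both operator norms are thus at most $\sqrt n\,n^{3n/2}s^{-d}\le D$.\qed

\end{document}
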